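\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Porous medium fronts in the incompressible limit:\\
a short proof of their asymptotics and nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{abstract}
We consider the positive traveling fronts of a porous medium equation with growth, when the exponent $\gamma$ of the pressure law is large. Dalibard, Lopez-Ruiz and Perrin described these fronts and proved that they are nonlinearly stable in a weighted $L^2$ space. We give short proofs of both results. The description follows from a variation of constants formula and a barrier for the logarithmic derivative of the profile. Stability follows from a Hardy inequality, obtained by one integration by parts against an explicit function of the flux and the pressure. The argument also improves the decay rate: it is independent of $\gamma$, whereas the earlier rate was exponentially small.
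\end{abstract}

\bigskip
\noindent{\bf Keywords:} porous medium equation, traveling waves, incompressible limit, Hardy inequality, spectral gap.

\medskip
\noindent{\bf MSC:} 35C07, 35K57, 35K65, 35B35.
\end{small}

\section{Introduction}

We study the traveling waves of
\begin{equation}\label{pme}
\p_t n-\p_x(n\,\p_x p)=n(1-p),\qquad p=n^\gamma,
\end{equation}
for large $\gamma$. In models of living tissues, $n$ is a density of cells, which move down the gradient of the pressure $p$ and stop dividing when $p$ reaches $1$. Perthame, Quir\'os and V\'azquez \cite{PQV} showed that the \emph{incompressible limit} $\gamma\to\infty$ leads to the Hele-Shaw system
\begin{equation}\label{HS}
\begin{gathered}
\p_t n-\p_x(n\,\p_x p)=n(1-p),\\
0\le n\le1,\qquad p\ge0,\qquad (1-n)p=0,\qquad p\,(\p_x^2p+1-p)=0.
\end{gathered}
\end{equation}

\bigskip
Equation \eqref{pme} has a monotone front joining $1$ to $0$ for every speed $c\ge\sqrt{\gamma/(\gamma+1)}$, as shown by Gilding and Kersner \cite{GK}. The slowest front vanishes on a half-line and attracts a large class of solutions; see \cite{Ga} and the references there. The faster fronts are positive. Leyva and Plaza \cite{LP} proved the spectral stability of such fronts, in weighted spaces, for a class of degenerate Fisher--KPP equations.

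Dalibard, Lopez-Ruiz and Perrin \cite{DLP} treated a fixed speed $c>1$ and large $\gamma$. They showed that the front converges to a discontinuous wave of \eqref{HS}, through a layer in which its slope is exponentially large, and that it is nonlinearly stable. Their proof starts from a study of the phase portrait and from several compactness arguments. It then establishes a Poincar\'e inequality zone by zone, with an exponentially large error term. A second weight is built to absorb that term, and the nonlinear contributions are estimated one at a time. We know of no other proof.

\bigskip
In this paper we prove both results without these steps. The stability proof uses only two pointwise bounds on the profile, and it does not divide the line into zones.

\subsection*{Statement of main results}

Fix $c>1$. Let $N_\gamma$ be the decreasing solution of
\begin{equation}\label{tw}
-cN_\gamma'-\gamma(N_\gamma^\gamma N_\gamma')'=N_\gamma(1-N_\gamma^\gamma),\qquad N_\gamma(-\infty)=1,\quad N_\gamma(+\infty)=0,
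\end{equation}
translated so that the pressure $P_\gamma:=N_\gamma^\gamma$ satisfies $P_\gamma(0)=1/\gamma$. Define $\xi_\gamma^-<0$ by $P_\gamma(\xi_\gamma^-)=\gamma^{-1/2}$. The first theorem describes this profile.

\begin{thm}\label{thm:profile}
Fix $\nu\in(1-\frac1c,1)$ and $\delta\in(0,1-\frac1c)$, and define $\tilde\xi_\gamma$ by $N_\gamma(\tilde\xi_\gamma)=\nu$. There is $C=C(c,\nu)$ such that, for $\gamma$ large enough,
\[
-2\gamma^{-1/2}\le\xi_\gamma^-<0<\tilde\xi_\gamma\le C/\gamma,
\]
and the following properties hold.
\begin{itemize}
\item \emph{Congested zone.} We have $\gamma^{-1/(2\gamma)}\le N_\gamma\le1$ on $(-\infty,\xi_\gamma^-]$. With $\varepsilon_\gamma:=c\ln\gamma/(\gamma-1)$, for all $\xi\le\xi_0\le0$,
\begin{equation}\label{congested}
1-(1-P_\gamma(\xi_0))\,e^{(1-\varepsilon_\gamma)(\xi-\xi_0)}\le P_\gamma(\xi)\le1-(1-P_\gamma(\xi_0))\,e^{\xi-\xi_0}.
\end{equation}
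\item \emph{Intermediate zone.} We have $\nu^\gamma\le P_\gamma\le\gamma^{-1/2}$ on $[\xi_\gamma^-,\tilde\xi_\gamma]$, and
\begin{equation}\label{slope}
\frac{\nu^{-\gamma}}{C\gamma}\le\|N_\gamma'\|_{L^\infty(\xi_\gamma^-,\tilde\xi_\gamma)}\le\frac{\nu^{-\gamma}}{\gamma}.
\end{equation}
\item \emph{Free zone.} For $\xi\ge\tilde\xi_\gamma$, we have $P_\gamma(\xi)\le\nu^\gamma$ and
\begin{equation}\label{free}
\Big(1-\frac1c-\delta\Big)e^{-(\frac1c+\delta)\xi}\le N_\gamma(\xi)\le(\nu+\delta)\,e^{-\frac{\xi}{2c}}.
\end{equation}
\end{itemize}
As $\gamma\to\infty$, $N_\gamma\to N_{HS}$ in $L^q_{\rm loc}(\R)$ and $P_\gamma\to P_{HS}$ in $W^{1,q}_{\rm loc}(\R)$ for every $q\in[1,\infty)$, where
\[
N_{HS}=\mathbf 1_{\xi\le0}+\Big(1-\frac1c\Big)e^{-\xi/c}\,\mathbf 1_{\xi>0},\qquad P_{HS}=(1-e^\xi)\,\mathbf 1_{\xi\le0}.
\]
This pair is the profile of a traveling wave of \eqref{HS} with speed $c$.
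\end{thm}

\begin{rmk}
The choice $\nu=1-\frac1{2c}$ gives \cite[Theorem 1.1]{DLP}, up to one correction. The lower bound on the pressure is printed there as
\[
1-(1-C'\gamma^{-1/2})\,e^{(1-C\gamma^{-1/2})\xi}\le P_\gamma(\xi),\qquad C'>0.
\]
At $\xi=\xi_\gamma^-$, the left-hand side exceeds the upper bound in \eqref{congested} with $\xi_0=0$ by $C'\gamma^{-1/2}+O(\gamma^{-1})$. The exponent should contain $\xi-\xi_\gamma^-$ in place of $\xi$, and the corrected bound follows from \eqref{congested} with $\xi_0=\xi_\gamma^-$. The upper bound of \cite{DLP} follows from the case $\xi_0=0$.
\end{rmk}

The second theorem is the stability result. As in \cite{DLP}, perturbations are measured with the weight
\[
W(\xi):=N_\gamma(\xi)^\gamma\exp\Big(\int_{\xi_\gamma^-}^\xi\frac{c}{\gamma N_\gamma^\gamma}\Big).
\]
Changing the base point of the integral multiplies $W$ by a constant and does not affect the statement.

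\begin{thm}\label{thm:stab}
Let $c>1$, $0<\eta<(1-\frac1c)^2$ and $\lambda:=\frac1{17}(1-\frac1c)^4$. Let $\gamma$ be large enough, depending only on $c$ and $\eta$. Assume that
\begin{enumerate}[label=(H\arabic*)]
\item $N_\gamma(x+h)\le n^0(x)\le N_\gamma(x-h)$ on $\R$, for some $0<h\le\eta^\gamma$;
\item $M:=\displaystyle\int_\R(n^0-N_\gamma)^2\,W\,dx<\infty$.
\end{enumerate}
Then the solution $n$ of \eqref{pme} with initial datum $n^0$ satisfies
\begin{equation}\label{decay}
\int_\R\big(n(t,x)-N_\gamma(x-ct)\big)^2\,W(x-ct)\,dx\le e^{-\lambda t}M\qquad\forall t\ge0,
\end{equation}
and the function $u(t,x):=(n(t,x)-N_\gamma(x-ct))/N_\gamma'(x-ct)$ satisfies
\begin{equation}\label{dissip}
\gamma\int_0^\infty\!\!\int_\R(\p_xu(t,x))^2\,\big(N_\gamma^\gamma(N_\gamma')^2W\big)(x-ct)\,dx\,dt\le M.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.4]{DLP}, where the rate in \eqref{decay} is exponentially small in $\gamma$. The admissible size of $h$ is exponentially small in both statements.

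Here is the idea of the proof. The linearized equation dissipates the weighted energy, and the point is to bound that energy by the dissipation. The density varies very fast in the layer, but the pressure and the flux $J=N_\gamma(c+P_\gamma')$ have derivatives bounded by $1$. We therefore integrate by parts against a function of these two quantities only, namely
\[
g=\frac{J\,(1-P_\gamma)}{c-1+P_\gamma}.
\]
This gives a Hardy inequality whose constant is independent of $\gamma$. The same inequality yields the spectral gap and controls all the nonlinear terms.

The framework comes from \cite{DLP}: the weight (which is related to that of \cite{LP}), the unknown $u$, the linear energy identity, and the use of the comparison principle. The flux $J$, the inequality $-P_\gamma''\le1-P_\gamma$ behind Lemma \ref{lem:gradient}, and a differential equation for $N_\gamma'/N_\gamma$ are also used there. Weighted norms for fronts go back to Sattinger \cite{Sa}, and Stannat \cite{St} derived explicit rates for bistable fronts from weighted Hardy inequalities. Proving such an inequality by one integration by parts is classical \cite{OK}. What is new here is the choice of $g$, the short treatment of the layer, and the resulting estimate of the nonlinear terms.

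\bigskip
Section \ref{sec:profile} contains the two bounds on the profile and the proof of Theorem \ref{thm:profile}. Section \ref{sec:stab} proves Theorem \ref{thm:stab}, using two computations that are carried out in Section \ref{sec:tech}. Apart from the existence of the front, we rely only on standard parabolic theory, recalled in Subsection \ref{ssec:line}.

\section{Traveling waves and their Hele-Shaw limit}\label{sec:profile}

From now on we drop the index $\gamma$. The symbols $O(\cdot)$ and $o(1)$ refer to $\gamma\to\infty$ with $c$ fixed, and are uniform in $\xi$ on the range indicated.

\subsection{The pressure gradient}

We start from the following existence result.

\begin{thm}[Gilding and Kersner \cite{GK}]
For $c>\sqrt{\gamma/(\gamma+1)}$, problem \eqref{tw} has a monotone solution, unique up to translation. It is positive and strictly decreasing.
\end{thm}

In particular $0<N<1$, and $N$ is smooth. We use the following notation throughout:
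\begin{gather*}
y:=1-P,\qquad z:=-P',\qquad r:=-N'/N,\qquad a:=\gamma P,\\
f:=Ny,\qquad m:=Nz,\qquad J:=cN-m=N(c-z).
\end{gather*}
Thus $a$ is the diffusivity, $f$ is the growth term, $z=ar$ and $m=-aN'$. Equation \eqref{tw} says that $J'=-f$. Expanding this in two ways gives
\begin{equation}\label{ode}
m'=cN'+f,\qquad z'=y-(c-z)r.
\end{equation}

\begin{lem}\label{lem:gradient}
On $\R$, we have $0<z<y<1$ and $y-z\le c\ln(1/N)$. In particular $0<m<f$ and $J>(c-1)N$.
\end{lem}

\begin{proof}
We know that $z\ge0$. At a zero of $z$ we would have $r=0$ and $z'=y>0$, which is impossible. Hence $z>0$.

Since $z$ is integrable, $J$ tends to $0$ along a sequence going to $+\infty$. As $J$ is strictly decreasing, $J>0$, that is, $z<c$. The function $y-z$ is therefore bounded. By $y'=z$ and \eqref{ode}, it solves $(y-z)'+(y-z)=(c-z)r$. Thus
\[
(y-z)(\xi)=\int_{-\infty}^\xi e^{s-\xi}\,(c-z(s))\,r(s)\,ds,
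\]
which is positive and at most $c\int_{-\infty}^\xi r=c\ln(1/N(\xi))$.
\end{proof}

\subsection{The transition layer}

The next lemma says that the layer is thin, and that it ends before $N$ falls appreciably below $1-\frac1c$.

\begin{lem}\label{lem:layer}
For $\gamma$ large, there is $\xi^*>0$ such that $\xi^*=O(1/\gamma)$,
\[
N(\xi^*)\ge1-\frac1c-o(1),\qquad\text{and}\qquad P\le\gamma^{-4},\quad r\le\gamma\quad\text{on }[\xi^*,\infty).
\]
Consequently, for each $\theta\in(0,1-\frac1c)$ and $\gamma$ large enough,
\begin{equation}\label{Lambda}
|N'|\le\Lambda f\quad\text{on }\R,\qquad\text{where }\Lambda:=\theta^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Define $\xi_1>0$ by $P(\xi_1)=\gamma^{-4}$, and set
\[
\xi^*:=\inf\{\xi\ge\xi_1:\ r(\xi)\le\gamma\}\in[\xi_1,\infty].
\]
On $[\xi_1,\xi^*)$ we have $(J-N/\gamma)'=N(r/\gamma-y)>0$. So, for every finite $\xi\in[\xi_1,\xi^*]$,
\[
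cN(\xi)\ge J(\xi)\ge J(\xi_1)-\frac1\gamma\ge(c-1)\gamma^{-4/\gamma}-\frac1\gamma=c-1-o(1).
\]
Since $N(+\infty)=0$, the point $\xi^*$ is finite, and $N(\xi^*)\ge1-\frac1c-o(1)$.

Next, $z=ar$, $a'=-\gamma z$ and \eqref{ode} give
\[
ar'=y-cr+(\gamma+1)zr.
\]
At a point $\xi\ge\xi_1$ where $r=\gamma$, we have $z=\gamma^2P\le\gamma^{-2}$, and hence $ar'\le3-c\gamma<0$. Therefore $r\le\gamma$ on $[\xi^*,\infty)$.

On $[0,\xi_1]$, Lemma \ref{lem:gradient} gives $z\ge1-\gamma^{-1}-4c\gamma^{-1}\ln\gamma\ge\frac12$, so that $\xi_1\le2P(0)=2/\gamma$. Also $\gamma(\xi^*-\xi_1)\le\int_{\xi_1}^{\xi^*}r\le\ln(1/N(\xi^*))=O(1)$. Thus $\xi^*=O(1/\gamma)$.

Finally, $|N'|/f=r/y$. For $\xi\le\xi^*$, we have $r/y=z/(ay)\le1/a\le N(\xi^*)^{-\gamma}\le\Lambda$. For $\xi\ge\xi^*$, we have $r/y\le2\gamma\le\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}

This subsection is not needed for the stability result. The bounds on $N$ in the congested zone, and on $P$ in the other two zones, are immediate from monotonicity.

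\medskip\noindent
{\bf Congested zone.} For $\xi\le0$ we have $P\in[\gamma^{-1},1)$, so by convexity $\ln(1/P)\le\frac{\ln\gamma}{1-1/\gamma}\,y$. Lemma \ref{lem:gradient} then gives
\begin{equation}\label{zy}
(1-\varepsilon_\gamma)\,y\le z\le y\qquad\text{on }(-\infty,0].
\end{equation}
Since $z=y'$, integration yields \eqref{congested}. Moreover $z\ge\frac12$ on $[\xi^-,0]$, whence $|\xi^-|\le2P(\xi^-)=2\gamma^{-1/2}$.

\medskip\noindent
{\bf Free zone.} By \eqref{zy}, $J(0)=N(0)(c-z(0))\to c-1$. We have $-J'/J=y/(c-z)$. This quotient lies between $0$ and $1/(c-1)$ on $[0,\xi^*]$, an interval of length $O(1/\gamma)$. It equals $\frac1c+o(1)$ on $[\xi^*,\infty)$, where $z=ar\le\gamma^{-2}$. Therefore
\begin{equation}\label{Jasym}
J(\xi)=(c-1+o(1))\,e^{-(\frac1c+o(1))\xi}\qquad\text{for }\xi\ge0.
\end{equation}
The lower bound in \eqref{free} follows from $N\ge J/c$. Writing $N=J/(c-z)$, we also get
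\begin{equation}\label{Nasym}
N(\xi)=\Big(1-\frac1c+o(1)\Big)e^{-(\frac1c+o(1))\xi}\qquad\text{for }\xi\ge\xi^*.
\end{equation}
In particular $N(\xi^*)<\nu<N(0)$, so that $0<\tilde\xi<\xi^*=O(1/\gamma)$. The upper bound in \eqref{free} follows from \eqref{Nasym} on $[\xi^*,\infty)$, and from $N\le\nu$ on $[\tilde\xi,\xi^*]$.

\medskip\noindent
{\bf Intermediate zone.} There $|N'|=m/(\gamma P)\le\nu^{-\gamma}/\gamma$. By \eqref{Jasym}, $m(\tilde\xi)=c\nu-J(\tilde\xi)$ tends to $c\nu-c+1>0$. Evaluating $|N'|$ at $\tilde\xi$ completes the proof of \eqref{slope}.

\medskip\noindent
{\bf The limit.} For fixed $\xi<0$, we have $N\to1$, and $y,z\to e^\xi$ by \eqref{congested} and \eqref{zy}. For fixed $\xi>0$, we have $P,z\to0$, and $N\to N_{HS}$ by \eqref{Nasym}. These functions are bounded by $1$, so dominated convergence gives the stated limits.

The flux $N_{HS}(c+P_{HS}')$ equals $c-e^\xi$ for $\xi<0$ and $(c-1)e^{-\xi/c}$ for $\xi>0$. It is continuous at $0$ and its derivative is $-N_{HS}(1-P_{HS})$, which is the first equation of \eqref{HS}. The remaining conditions hold because $N_{HS}=1$ and $P_{HS}''+1-P_{HS}=0$ on $(-\infty,0)$, while $P_{HS}=0$ on $[0,\infty)$. \qed

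\section{Stability of the fronts}\label{sec:stab}

\subsection{Strategy and linear estimates}

We work in the variable $\xi=x-ct$, and a prime denotes $\p_\xi$. With $\kappa:=1+1/\gamma\le2$, equation \eqref{pme} becomes
\begin{equation}\label{moving}
\p_tn=\big(\kappa^{-1}(n^{\gamma+1})'+cn\big)'+n-n^{\gamma+1},
\end{equation}
and every translate of $N$ is a stationary solution.

The weight $W$ grows very fast at $+\infty$. To justify the integrations by parts, we first take a positive classical solution of \eqref{moving} on a bounded interval $I$, with $n=N$ on $\p I$. No constant will depend on $I$. Set
\[
v:=n-N,\qquad u:=v/N',\qquad R:=\kappa^{-1}(n^{\gamma+1}-N^{\gamma+1})-av.
\]
Then $u$ and $v$ vanish on $\p I$, and
\begin{equation}\label{veq}
\p_tv=\big((av)'+cv+R'\big)'+(1-\kappa a)v-\kappa R.
\end{equation}

Let $E(\xi):=\exp\int_{\xi^-}^\xi c/a$, so that $W=PE$, and write $\|w\|^2:=\int_Iw^2E$. The energy and the dissipation are
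\begin{equation}\label{ED}
\cE:=\int_Iav^2E=\gamma\int_Iv^2W,\qquad
\cD:=\|mu'\|^2=\gamma^2\int_I(u')^2\,P(N')^2W.
\end{equation}
Put $\Phi:=mu'+fu$. From $m=-aN'$ and $m'=cN'+f$ we obtain, in this order,
\begin{equation}\label{alg}
(mE)'=fE,\qquad av=-mu,\qquad(av)'+cv=-\Phi,\qquad(avE)'=-\Phi E.
\end{equation}
The proof rests on the next two statements, which are established in Section \ref{sec:tech}.

\begin{lem}[Energy identity]\label{lem:energy}
We have
\[
\frac12\frac{d\cE}{dt}+\cD=\int_I(\Phi R'+\kappa\,muR)\,E.
\]
\end{lem}

\begin{prop}[Hardy inequality and spectral gap]\label{prop:hardy}
Let $\beta:=c/(c-1)$. For every $u\in C^1(\bar I)$ that vanishes on $\p I$, and $v=N'u$,
\[
\|fu\|\le2\beta^2\|mu'\|\qquad\text{and}\qquad\cE\le17\beta^4\,\cD.
\]
\end{prop}

\subsection{The nonlinear terms}

Fix $\theta\in(\sqrt\eta,1-\frac1c)$, and let $\Lambda=\theta^{-\gamma}$ be as in \eqref{Lambda}.

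\begin{lem}\label{lem:NL}
There is $C_0=C_0(c)$ such that, if $|v|\le\sigma N$ on $I$ with $\sigma\le1/\gamma$, then
\[
\Big|\int_I(\Phi R'+\kappa\,muR)\,E\Big|\le C_0\,\gamma^2\Lambda\sigma\,\cD.
\]
\end{lem}

\begin{proof}
With $s:=v/N$, we have $R=aN\,G(s)$, where
\[
G(s):=\frac{(1+s)^{\gamma+1}-1}{\gamma+1}-s,\qquad \dot G(s):=\frac{dG}{ds}=(1+s)^\gamma-1.
\]
For $|s|\le\sigma\le1/\gamma$, the mean value theorem gives $|\dot G(s)|\le3\gamma\sigma$ and $|G(s)|\le3\gamma\sigma|s|$. Since $av=aNs$ and $(aN)'=-(\gamma+1)m$,
\[
R'=\dot G(s)\,(av)'+(\gamma+1)\,m\,\big(s\dot G(s)-G(s)\big).
\]
Now $|(av)'|\le|\Phi|+c|v|$ and $|av|\le f|u|$, by \eqref{alg} and $m<f$. Also $m|s|=z|v|\le|v|$, and $|v|\le\Lambda f|u|$ by \eqref{Lambda}. Hence
\[
|R|\le3\gamma\sigma\,f|u|,\qquad|R'|\le3\gamma\sigma\big(|\Phi|+(c+2\gamma+2)\Lambda\,f|u|\big).
\]
The integral is therefore bounded by
\[
3\gamma\sigma\big(\|\Phi\|^2+(c+2\gamma+2)\Lambda\,\|\Phi\|\,\|fu\|+2\|fu\|^2\big).
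\]
By Proposition \ref{prop:hardy}, both $\|fu\|$ and $\|\Phi\|$ are at most $(1+2\beta^2)\cD^{1/2}$.
\end{proof}

Suppose now that, for all $t\ge0$,
\begin{equation}\label{bracket}
N(\cdot+h)\le n(t,\cdot)\le N(\cdot-h)\quad\text{on }I,\qquad\text{with }h\le\eta^\gamma.
\end{equation}
By \eqref{Lambda}, $\ln N$ is $\Lambda$-Lipschitz. Thus $|\ln(n/N)|\le\eta^\gamma\Lambda\le1$, and $|v|\le\sigma N$ with $\sigma:=2\eta^\gamma\Lambda$. Since
\[
\gamma^2\Lambda\sigma=2\gamma^2(\eta/\theta^2)^\gamma\longrightarrow0,
\]
we have $\sigma\le1/\gamma$ and $C_0\gamma^2\Lambda\sigma\le\frac12$ for $\gamma$ large, depending only on $c$ and $\eta$. Lemmas \ref{lem:energy} and \ref{lem:NL} give $\frac{d}{dt}\cE+\cD\le0$, and Proposition \ref{prop:hardy} gives $\cD\ge\lambda\cE$. Consequently
\begin{equation}\label{final}
\cE(t)\le e^{-\lambda t}\cE(0),\qquad\int_0^\infty\cD\,dt\le\cE(0).
\end{equation}
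In view of \eqref{ED}, these are \eqref{decay} and \eqref{dissip} on the interval $I$.

\subsection{Passage to the whole line}\label{ssec:line}

We use two standard facts.
\begin{enumerate}[label=(\alph*)]
\item For a bounded nonnegative datum, \eqref{pme} has a unique bounded nonnegative weak solution; see \cite{dPV} and \cite[Section 1]{Ga}. This is the solution meant in Theorem \ref{thm:stab}.
\item Replace $n^{\gamma+1}$ in \eqref{moving} by a smooth function of $n$ whose derivative lies between two positive constants. Then the Dirichlet problem on a bounded interval, with smooth compatible data, has a global classical solution, and the comparison principle holds \cite[Chapters I and V]{LSU}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By (H1), we can write
\[
n^0-N=\alpha_+\big(N(\cdot-h)-N\big)-\alpha_-\big(N-N(\cdot+h)\big),\qquad0\le\alpha_\pm\le1,\quad\alpha_+\alpha_-=0.
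\]
Truncating and then mollifying $\alpha_\pm$, we obtain data $n_j^0$ that satisfy (H1), with $n_j^0-N\in C_c^\infty(-j,j)$. By (H2), we can arrange that $\int_\R(n_j^0-n^0)^2W\to0$.

Solve \eqref{moving} on $I=(-j,j)$ with datum $n_j^0$ and boundary values $N(\pm j)$. To do so, modify $n^{\gamma+1}$ outside $[N(j+h),1]$ and apply (b). Comparison with the stationary solutions $N(\cdot\pm h)$ shows that the solution $n_j$ satisfies \eqref{bracket}, so the modification plays no role. Hence $n_j$ satisfies \eqref{final}, with $\cE(0)\to\gamma M$ as $j\to\infty$.

By \eqref{bracket} and \eqref{final}, $(n_j)$ is bounded in $L^\infty$ and in $L^2(0,T;H^1_{\rm loc})$ for every $T$. By the equation, $(\p_tn_j)$ is bounded in $L^2(0,T;H^{-1}_{\rm loc})$. The Aubin--Lions lemma \cite{Si} gives a subsequence that converges in $L^2(0,T;L^2_{\rm loc})$ and in $C([0,T];H^{-1}_{\rm loc})$ for every $T$. Its limit is a bounded nonnegative weak solution with datum $n^0$, and so equals $n$ by (a).

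Along this subsequence, $n_j(t)\rightharpoonup n(t)$ in $L^2_{\rm loc}$ for each $t$, and $((n_j-N)/N')'\rightharpoonup u'$ in $L^2(0,T;L^2_{\rm loc})$. Weak lower semicontinuity on compact sets, followed by monotone convergence, turns \eqref{final} into \eqref{decay} and \eqref{dissip}.
\end{proof}

\section{Proofs of the two linear estimates}\label{sec:tech}

\subsection{The energy identity}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
We have $f'=(1-\kappa a)N'$ and $av^2=-mN'u^2$. Using $(mE)'=fE$, we find, for any $u\in C^1(\bar I)$ that vanishes on $\p I$,
\begin{equation}\label{ground}
\begin{aligned}
\int_I(1-\kappa a)\,av^2E&=-\int_If'\,mEu^2=\int_If\,(mEu^2)'\\
&=\int_I(f^2u^2+2fm\,uu')E=\|\Phi\|^2-\cD.
\end{aligned}
\end{equation}
Multiply \eqref{veq} by $avE$ and integrate by parts. By \eqref{alg},
\[
\frac12\frac{d\cE}{dt}=\int_I\Phi\,(-\Phi+R')\,E+\int_I(1-\kappa a)\,av^2E+\kappa\int_ImuR\,E.
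\]
Inserting \eqref{ground} gives the result.
\end{proof}

\subsection{The Hardy inequality}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
Set
\[
g:=\frac{Jy}{c-y}=f\,\frac{c-z}{c-y}.
\]
Since $0<z<y<1<c$, we have $0<g\le\beta f$. From $J=N(c-z)$, $J'=-Ny$ and $y'=z$,
\[
g'=-\frac{Ny^2}{c-y}+\frac{cN(c-z)z}{(c-y)^2}.
\]
Therefore
\[
fg+mg'=\frac{N^2}{c-y}\Big(y^2(c-2z)+cz^2\,\frac{c-z}{c-y}\Big)
\ge\frac{f^2}{c-y}\,(c-2z+cz^2)\ge\frac{f^2}{\beta}.
\]
Here we used $\frac{c-z}{c-y}\ge1\ge y^2$, and then $c-2z+cz^2\ge c-1+(1-z)^2$. As $(mEg)'=(fg+mg')E$ by \eqref{alg}, we conclude that
\[
\frac1\beta\|fu\|^2\le\int_I(mEg)'\,u^2=-2\int_Igu\cdot mu'\,E\le2\beta\,\|fu\|\,\|mu'\|.
\]
This is the first inequality.

For the second, we use \eqref{ground}, together with $|av|\le f|u|$ and $\|\Phi\|^2\le2\|fu\|^2+2\cD$:
\[
\cE=\kappa\|av\|^2+\|\Phi\|^2-\cD\le4\|fu\|^2+\cD\le(16\beta^4+1)\,\cD\le17\beta^4\,\cD.\qedhere
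\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLP} A.-L. Dalibard, G. Lopez-Ruiz and C. Perrin, \emph{Traveling waves for the porous medium equation in the incompressible limit: asymptotic behavior and nonlinear stability}, arXiv:2108.10563 (2021). Statements and numbering refer to this preprint.

\bibitem{Ga} A. G\'arriz, \emph{Propagation of solutions of the porous medium equation with reaction and their travelling wave behaviour}, arXiv:1805.10955.

\bibitem{GK} B. H. Gilding and R. Kersner, \emph{A Fisher/KPP-type equation with density-dependent diffusion and convection: travelling-wave solutions}, J. Phys. A 38 (2005), 3367--3379.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LP} J. F. Leyva and R. G. Plaza, \emph{Spectral stability of traveling fronts for reaction diffusion-degenerate Fisher-KPP equations}, J. Dynam. Differential Equations 32 (2020); arXiv:1606.04831.

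\bibitem{OK} B. Opic and A. Kufner, \emph{Hardy-type inequalities}, Pitman Res. Notes Math. Ser. 219, Longman, 1990.

\bibitem{dPV} A. de Pablo and J. L. V\'azquez, \emph{Travelling waves and finite propagation in a reaction-diffusion equation}, J. Differential Equations 93 (1991), 19--61.

\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212 (2014), 93--127.

\bibitem{Sa} D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. 22 (1976), 312--355.

\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{St} W. Stannat, \emph{Stability of travelling waves in stochastic bistable reaction-diffusion equations}, arXiv:1404.3853.

\end{thebibliography}

\end{document}
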